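\documentclass[prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\title{Post-confinement conversion between baryon and lepton numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

It was recently shown that baryon and lepton numbers can be converted into each other down to a temperature of a few GeV, with the proton left stable. We lower this temperature by two orders of magnitude, to $40\,\textrm{MeV}$. The conversion runs through a singlet fermion nearly degenerate with the $\Xi^0$ hyperon and a singlet scalar that oscillates into its antiparticle. We also show that $40\,\textrm{MeV}$ is the lowest value compatible with the observed baryon density, if the lepton asymmetry is flavor universal and no baryogenesis occurs later. Since baryons are rare at such temperatures, a primordial $B-L$ asymmetry of order $10^{-3}$ ends up in neutrinos and can leave a baryon asymmetry of order $10^{-10}$. The violation of baryon number is proportional to a dark matter field, so it is negligible today in nuclei, supernovae and neutron stars.

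\end{abstract}

\maketitle

\section{Introduction}

The net baryon number per unit entropy of the universe is $Y_B^{\rm obs}=8.7\times10^{-11}$ \cite{planck}, and a dynamical explanation of this number needs baryon number violation \cite{sakharov}. In the standard model (SM) the violation comes from the electroweak sphalerons \cite{krs}, which tie the baryon number $B$ to the lepton number $L$ until the temperature falls to about $130\,\textrm{GeV}$ \cite{drt}. Leptogenesis \cite{fy} rests on this link. The same link makes the two asymmetries comparable \cite{ht}, although big bang nucleosynthesis (BBN) tolerates a lepton asymmetry $Y_L$ of order $10^{-3}$ \cite{eim}. Models of a large lepton asymmetry therefore hide it from the sphalerons. They release it late \cite{kty,gu2010}, suppress the sphalerons \cite{ccg}, or cancel it among the flavors \cite{mmr}.

Gu \cite{gu2026} has recently shown that the conversion between $B$ and $L$ can outlive the sphalerons. In that work a complex scalar $\chi$ couples to three quarks and a lepton, and is heavy enough to close proton decay. The conversion decouples at $T_D\simeq4\,\textrm{GeV}\,(\Lambda/\textrm{TeV})^{1.2}$ for a cutoff $\Lambda$, which gives $6\,\textrm{GeV}$ at the benchmark chosen there. To our knowledge, no model has kept baryons and leptons in mutual equilibrium to a lower temperature. Asymmetries can be transferred at tens of MeV by resonant oscillations of dark matter into neutrons \cite{bcc} or by dark sector scatterings \cite{em}. Those processes conserve a total baryon number and do not equilibrate the SM baryons with the SM leptons.

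In this paper we maintain that equilibrium through the hadronic era, down to $T_D=40\,\textrm{MeV}$. We first show that the survival of the observed baryons puts a lower bound on $T_D$, whatever the interaction. We then compute the conversion rate in an explicit model and show that the bound is attained. As a result, a large lepton asymmetry need not be hidden from the sphalerons, because the excess baryons are turned back into leptons afterwards. We borrow the use of a baryon resonance from Ref.~\cite{bcc}. The Boltzmann suppression of a shared asymmetry is known from heavy asymmetric dark matter \cite{bcf,br}, and here it is applied to the nucleons themselves.

\section{Theoretical framework}

The contact operators of Ref.~\cite{gu2026} are too weak in a hadron gas. They couple $\chi$ to a nucleon and a lepton with strength $y_N=1.4\times10^{-11}(\textrm{TeV}/\Lambda)^3$. For $\Delta=m_\chi-m_N\ll m_N$, the inverse decays then occur at a rate per nucleon
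\begin{equation}
\frac{e^{-\Delta/T}}{4}\,\frac{y_N^2\Delta^2}{2\pi m_N}
\leq\frac{e^{-2}y_N^2T^2}{2\pi m_N}
\simeq10^{-5}H\left(\frac{\textrm{TeV}}{\Lambda}\right)^{6},
\end{equation}
where $H=1.66\sqrt{g_\ast}\,T^2/M_{\rm Pl}$ is the Hubble rate. We shall split the operator into two steps, each of which is resonant.

Three gauge singlets are added to the SM: a complex scalar $\chi$, a Dirac fermion $\psi$ and a real scalar $a$. We keep the $Z_4$ symmetry of Ref.~\cite{gu2026}, under which the quarks and $\chi$ acquire a factor $i$, and let $\psi\rightarrow-i\psi$ and $a\rightarrow-a$. The relevant terms are
\begin{eqnarray}
\label{lag}
\mathcal{L}&\supset&-m_\psi\bar\psi\psi-m_\chi^2|\chi|^2-\lambda_\chi|\chi|^4-\frac12m_a^2a^2\nonumber\\
&&+\Big[\frac{1}{\Lambda^2}(\bar u_R^c s_R)(\bar\psi s_R)+\frac{\mathcal{O}_\eta}{M}-\frac g2\,a\chi^2+\textrm{H.c.}\Big],~~~~~
\end{eqnarray}
with the colors antisymmetrized and $\lambda_\chi>g^2/2m_a^2$. The lepton portal is one of
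\begin{equation}
\mathcal{O}_{-}=\chi\,\bar\psi^c\phi^\dagger l_{Le}\,,\qquad
\mathcal{O}_{+}=\chi\,\bar l_{Le}\phi\,\psi\,,
\end{equation}
where $\phi$ is the Higgs doublet of hypercharge $-\frac12$. The choice $\eta=-1$ conserves $B-L$, and $\eta=+1$ conserves $B+L$. For $g=0$, both $B$ and $L$ are conserved and $a$ decouples. It is therefore technically natural to omit $\chi^4$ and any further couplings of $a$. We take
\begin{equation}
m_\psi=m_{\Xi}+\delta\,,\quad m_\chi=2m_N\,,\quad\Lambda=7\,\textrm{TeV}\,,
\end{equation}
where $m_\Xi=1314.9\,\textrm{MeV}$ is the $\Xi^0$ mass and $1\,\textrm{keV}\lesssim|\delta|\lesssim0.1\,\textrm{MeV}$. The smallness of $\delta$ is a tuning. The value of $m_\chi$ is chosen only to simplify an integral below.

Monojet data bound the scale of three-quark portals at up to $10\,\textrm{TeV}$, depending on the flavors \cite{hrw}. The signal of our $uss$ operator follows from that of $udd$ on replacing the down-quark density by the strange one. The ratio of these densities is below $0.2$ at the relevant momentum fractions, which are of order $0.1$ or larger. The signal scales as $\Lambda^{-4}$, so we estimate the bound for $uss$ to lie below $0.2^{1/4}\times10\,\textrm{TeV}=6.7\,\textrm{TeV}$.

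After confinement the quark portal mixes $\psi$ with $\Xi^0$ \cite{strange},
\begin{equation}
\mathcal{L}\supset2\varepsilon\,\bar\psi P_R\Xi^0+\textrm{H.c.}\,,\qquad
\varepsilon=\frac{A\beta_\Xi}{2\Lambda^2}\,.
\end{equation}
Here $\varepsilon$ is the off-diagonal element of the Hamiltonian at rest, and $A\simeq1.4$ is the QCD running from LHC energies to $2\,\textrm{GeV}$ \cite{aw}. Lattice QCD gives the matrix element of $(\bar s_R^c\sigma^{\mu\nu}s_R)\sigma_{\mu\nu}u_R$ between $\Xi^0$ and the vacuum as $\lambda_2m_\Xi$ times the right-handed spinor, with $\lambda_2=0.101(3)\,\textrm{GeV}^2$ \cite{rqcd}. By a Fierz identity this current is eight times ours, up to a sign. Hence
\begin{equation}
\label{eps}
\beta_\Xi=\frac{\lambda_2m_\Xi}{8}=0.0167\,\textrm{GeV}^3,\quad
\varepsilon=2.4\times10^{-10}\,\textrm{GeV}.
\end{equation}
The lepton portal becomes a Yukawa coupling $y=\langle\phi^0\rangle/M$. It lets $\chi^\ast$ decay into $\psi\nu_e$ for $\eta=-1$, or into $\psi\bar\nu_e$ for $\eta=+1$, with the width
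\begin{equation}
\label{width}
\Gamma_\chi=\frac{y^2m_\chi}{16\pi}\left(1-\frac{m_\psi^2}{m_\chi^2}\right)^2=9.7\times10^{-3}\,y^2\,\textrm{GeV}.
\end{equation}

The field $a$ starts from a misaligned value $a_0$ \cite{pww}. We choose
\begin{eqnarray}
\label{apar}
&&m_a=10^{-14}\,\textrm{eV},\quad a_0=1.4\times10^{15}\,\textrm{GeV},\nonumber\\
&&ga_0=10^{-9}\,\textrm{GeV}^2.
\end{eqnarray}
The field is frozen until $3H\simeq m_a$, at $T\simeq3\,\textrm{MeV}$. It thus supplies a constant $\chi$--$\chi^\ast$ mixing throughout the conversion. Later it oscillates with the energy density $\rho_a\simeq1.05\,m_a^{1/2}a_0^2H^{3/2}$. This gives $\rho_a/s\simeq4\times10^{-10}\,\textrm{GeV}$, where $s$ is the entropy density, and accounts for the dark matter. The loop correction to $m_a^2$ is $g^2/16\pi^2\simeq3\times10^{-5}m_a^2$ times a logarithm. Ultralight dark matter has been used in a similar way to give neutrinos a time-dependent Majorana mass \cite{dkmr}.

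\section{Equilibrium asymmetry}

This section does not depend on the model. Consider any reaction that violates $B$ and $L_e$ but conserves $B+\eta L_e$. Together with the weak interactions, it imposes in equilibrium
\begin{equation}
\mu_n=\eta\,\xi_eT\,,\qquad\mu_p=(\eta\,\xi_e+q)T\,,
\end{equation}
where $\xi_\alpha T$ and $qT$ are the chemical potentials of $\nu_\alpha$ and of electric charge. To first order in these potentials the net baryon density is
\begin{equation}
\label{nbeq}
n_B^{\rm eq}=\bar n_N(2\eta\,\xi_e+q)\,,\quad
\bar n_N=\frac{2T^3}{\pi^2}x^2K_2(x)\,,
\end{equation}
with $x=m_N/T$. A bar denotes a particle density at zero chemical potential. The heavier baryons raise $\bar n_N$ to the total $\bar n_b$ by $2\%$ at $40\,\textrm{MeV}$ and by $21\%$ at $70\,\textrm{MeV}$.

For the light species we write the net densities as $\kappa_i\mu_iT^2/6$. Then $\kappa_\nu=1$, $\kappa_e=2$, $\kappa_\tau\simeq0$ and, with $z_i=m_i/T$,
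\begin{eqnarray}
\kappa_\mu&=&\frac{12z_\mu^2}{\pi^2}\sum_{j\geq1}(-1)^{j+1}K_2(jz_\mu)\,,\nonumber\\
\kappa_\pi&=&\frac{6z_\pi^2}{\pi^2}\sum_{j\geq1}K_2(jz_\pi)\,.
\end{eqnarray}
The lepton numbers are $\ell_\alpha\equiv6n_{L_\alpha}/T^3=\xi_\alpha+\kappa_\alpha(\xi_\alpha-q)$, and neutrality reads $\sum_\alpha\kappa_\alpha(\xi_\alpha-q)=\kappa_\pi q$. The solution is
\begin{equation}
\label{chem}
q=\frac{\sum_\alpha w_\alpha\ell_\alpha}{\kappa_\pi+\sum_\alpha w_\alpha}\,,\quad
\xi_e=\frac{\ell_e+2q}{3}\,,\quad w_\alpha=\frac{\kappa_\alpha}{1+\kappa_\alpha}\,.
\end{equation}
With $\ell=\frac13\sum_\alpha\ell_\alpha$, the conversion factor becomes
\begin{equation}
\label{ratio}
\frac{Y_B^{\rm eq}}{Y_L}=\frac{8c}{\pi^2}\,x^2K_2(x)\,,\qquad
c=\frac{\eta\,\xi_e+q/2}{\ell}\,.
\end{equation}
It replaces the sphaleron value $-28/51$ \cite{ht}. At $40\,\textrm{MeV}$ we have $\kappa_\mu=0.82$ and $\kappa_\pi=0.25$. Equal $\ell_\alpha$ then give $c=1.29$ for $\eta=+1$ and $c=-0.47$ for $\eta=-1$. The first value moves to $1.34$ at $35\,\textrm{MeV}$ and to $1.25$ at $44\,\textrm{MeV}$. Our numbers below assume equal $\ell_\alpha$, while Eq.~(\ref{chem}) covers any other flavor composition.

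By detailed balance, the reaction can only drive $Y_B$ toward $Y_B^{\rm eq}$, whose magnitude falls as the universe cools. If equilibrium holds at a temperature $T$ and there is no later baryogenesis, the final asymmetry therefore obeys $|Y_B|\leq|Y_B^{\rm eq}(T)|$. We define the decoupling temperature by
\begin{equation}
\label{deftd}
Y_B(\textrm{today})=Y_B^{\rm eq}(T_D)\,,
\end{equation}
so that equilibrium cannot hold below $T_D$.

At BBN a universal asymmetry is $Y_L=0.106\,\xi_e$. Reference~\cite{eim} finds $\xi_e=0.008\pm0.013$ or $0.043\pm0.015$, depending on the helium data used. The most generous $2\sigma$ limit is $|Y_L|\leq7.7\times10^{-3}$, which means
\begin{equation}
\label{minratio}
|Y_B^{\rm obs}/Y_L|\geq1.1\times10^{-8}\,.
\end{equation}
Equation~(\ref{ratio}) then requires $m_N/T_D\leq23.4$, i.e.
\begin{equation}
\label{floor}
T_D\geq40\,\textrm{MeV}\,.
\end{equation}
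The inputs enter only through a logarithm. For example, suppose we drop flavor universality and the BBN limit, and assume only $|\mu_{n,p}|\leq T$. Then $|Y_B^{\rm eq}|\leq2\sinh(1)\,\bar n_N/s$, which still gives $T_D\geq36\,\textrm{MeV}$.

\section{Baryon-lepton conversion}

We now show that the model (\ref{lag}) attains the bound (\ref{floor}). For $\eta=+1$ the conversion proceeds through
\begin{equation}
\label{chain}
N\leftrightarrow\Xi^0\leftrightarrow\psi\,,\qquad
\psi\,\bar\nu_e\leftrightarrow\chi^\ast\leftrightarrow\chi\leftrightarrow\bar\psi\,\nu_e\,.
\end{equation}
For $\eta=-1$ the roles of $\nu_e$ and $\bar\nu_e$ are exchanged. The first link consists of SM reactions. Strange hadrons decay at least $10^4$ times faster than the universe expands, so $\mu_{\Xi^0}=\mu_n$. We use Boltzmann statistics for the hadrons and the new particles. The rates of the heavy particles are evaluated at rest, which drops corrections of relative order $T/m$.

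Let us begin with the link $\Xi^0\leftrightarrow\psi$. The hadron gas adds a complex term $V-i\Gamma_\Xi/2$ to the energy of the $\Xi^0$. At second order in $\varepsilon$, the energy of $\psi$ is shifted by $\varepsilon^2/(\delta-V+i\Gamma_\Xi/2)$. The imaginary part gives the rate at which $\psi$ approaches equilibrium with the baryons \cite{weldon},
\begin{equation}
\label{rpsi}
R_\psi=\frac{\varepsilon^2\,\Gamma_\Xi}{(\delta-V)^2+\Gamma_\Xi^2/4}\,.
\end{equation}
Below $70\,\textrm{MeV}$ the hadrons are mostly pions and the gas is dilute. The leading term of the virial expansion is \cite{ls}
\begin{equation}
\label{virial}
V-\frac i2\Gamma_\Xi=-\frac3\pi\int_{m_\pi}^\infty d\omega\,k\,e^{-\omega/T}f(\omega)\,,
\end{equation}
where $k^2=\omega^2-m_\pi^2$ and $f$ is the isospin-averaged forward $\pi\Xi$ amplitude in the $\Xi$ rest frame. At low energy we write
\begin{equation}
\label{amp}
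f=\frac{m_R^3\Gamma_R}{3m_\Xi^3k_R^3}\,\frac{2\omega_Rk^2}{\omega_R^2-\omega^2-i0}
+\frac{ik}{4\pi}\,\frac{\omega^2}{8\pi f_\pi^4}+f_0\,.
\end{equation}
The first term is the narrow $p$-wave resonance $\Xi(1530)$ together with its crossed partner. We use $m_R=1533\,\textrm{MeV}$, $\Gamma_R=9.5\,\textrm{MeV}$ and $m_\pi=138\,\textrm{MeV}$ \cite{pdg}, so the resonant pion has $\omega_R=229\,\textrm{MeV}$ and $k_R=183\,\textrm{MeV}$. The second term follows by the optical theorem from the Weinberg--Tomozawa $s$-wave amplitudes \cite{wt}. In the static limit these are $2$ and $-1$ times $\omega/8\pi f_\pi^2$ for isospin $\frac12$ and $\frac32$, with $f_\pi=92.4\,\textrm{MeV}$.

The smooth real remainder $f_0$ vanishes at leading chiral order, and we do not determine it. Its natural size at thermal energies is $\omega^2/(4\pi f_\pi^2\times1\,\textrm{GeV})\simeq0.09\,\textrm{fm}$. We assume that its thermal average obeys $|f_0|\leq0.1\,\textrm{fm}$.

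Inserting Eq.~(\ref{amp}) into Eq.~(\ref{virial}) gives $\Gamma_\Xi=\Gamma_p+\Gamma_s$ and $V=V_p+V_0$, where
\begin{eqnarray}
\label{selfen}
\Gamma_p&=&2\,(m_R/m_\Xi)^3\,\Gamma_R\,e^{-\omega_R/T}\,,\nonumber\\
\Gamma_s&=&\frac{3T^5e^{-z_\pi}}{8\pi^3f_\pi^4}\left(z_\pi^3+5z_\pi^2+12z_\pi+12\right),\nonumber\\
V_p&=&-\frac{\Gamma_p}{2\pi}\,\mathcal{P}\!\!\int_{m_\pi}^\infty\!d\omega\,\frac{k^3}{k_R^3}\,
\frac{2\omega_R\,e^{(\omega_R-\omega)/T}}{\omega_R^2-\omega^2}\,,\nonumber\\
V_0&=&-\frac3\pi f_0\,m_\pi TK_1(z_\pi)\,.
\end{eqnarray}
These quantities are listed in Table~\ref{tab}. Because $\Gamma_\Xi$ falls as the pions disappear, the resonant rate $4\varepsilon^2/\Gamma_\Xi$ grows. This growth offsets the falling abundance of $\Xi^0$, and the rate per baryon stays near $100H$ over a wide range of temperatures.

\begin{table}
\caption{\label{tab} The hadronic link for $\Lambda=7\,\textrm{TeV}$ and $|\delta|\ll\Gamma_\Xi$. The last two rows give $r_\psi=\bar n_\psi R_\psi/(\bar n_bH)$ for $f_0=0$ and for the least favorable $f_0$ with $|f_0|\leq0.1\,\textrm{fm}$.}
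\begin{ruledtabular}
\begin{tabular}{lccccc}
$T$ (MeV) & 35 & 40 & 50 & 60 & 70\\
\hline
$H$ ($10^{-21}\,$GeV) & 0.60 & 0.81 & 1.30 & 1.92 & 2.67\\
$10^4\,\bar n_\psi/\bar n_b$ & 0.175 & 0.66 & 4.2 & 13.7 & 31\\
$\Gamma_p$ (MeV) & 0.043 & 0.098 & 0.31 & 0.66 & 1.14\\
$\Gamma_s$ (MeV) & 0.034 & 0.083 & 0.34 & 1.01 & 2.44\\
$V_p$ (MeV) & $-0.007$ & $-0.007$ & 0.017 & 0.11 & 0.28\\
$\max|V_0|$ (MeV) & 0.031 & 0.063 & 0.18 & 0.38 & 0.68\\
\hline
$r_\psi$, central & 83 & 102 & 111 & 95 & 71\\
$r_\psi$, minimum & 43 & 64 & 82 & 72 & 57
\end{tabular}
\end{ruledtabular}
\end{table}

We turn to the scalar link. At a given momentum, the pair $(\chi^\ast,\chi)$ is described by a density matrix $\rho$, as for oscillating dark matter \cite{tyz}. Both states decay at the rate $\gamma=\Gamma_\chi m_\chi/E$, and they mix through $h=ga/2E$, so
\begin{equation}
\dot\rho=-i[h\sigma_1,\rho]-\gamma(\rho-\rho^{\rm in})\,.
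\end{equation}
The inverse decays provide the source
\begin{equation}
\rho^{\rm in}=e^{-E/T}\,\textrm{diag}\left(F_\psi e^{-\eta\xi_e},\,F_{\bar\psi}\,e^{\eta\xi_e}\right),
\end{equation}
where $F$ denotes a fugacity. The neutrino background splits $\chi$ and $\chi^\ast$ by about $y^2\xi_eT^3/m_\chi^2\ll\Gamma_\chi$, which we neglect. The components $\rho_i=\textrm{tr}(\sigma_i\rho)$ obey
\begin{equation}
\dot\rho_3=2h\rho_2-\gamma(\rho_3-\rho_3^{\rm in})\,,\quad
\dot\rho_2=-2h\rho_3-\gamma\rho_2\,.
\end{equation}
Since $\gamma\gg H$, they take their stationary values, and $\rho_3=\rho_3^{\rm in}\gamma^2/(\gamma^2+4h^2)$. The $\psi$ gas thus loses baryon number at the rate $\gamma(\rho_3^{\rm in}-\rho_3)=R_\chi\rho_3^{\rm in}$ per mode, with
\begin{equation}
\label{rchi}
R_\chi=\Gamma_\chi\,\frac{(ga)^2}{(ga)^2+m_\chi^2\Gamma_\chi^2}\,.
\end{equation}

The two links act in series. With $D_i=F_i-F_{\bar i}$, the fluxes of baryon number through them are
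\begin{equation}
J_\psi=\bar n_\psi R_\psi(D_n-D_\psi)\,,\quad
J_\chi=\bar n_\chi R_\chi(D_\psi-2\eta\,\xi_e)\,.
\end{equation}
The new particles hold less than one percent of the baryon number, so both fluxes equal $-s\dot Y_B$. We eliminate $D_\psi$ and use $n_B-n_B^{\rm eq}=\bar n_b(D_n-2\eta\,\xi_e)$ to obtain
\begin{eqnarray}
\label{boltz}
\dot Y_B&=&-\Gamma_B\left(Y_B-Y_B^{\rm eq}\right),\nonumber\\
\frac{1}{\Gamma_B}&=&\frac{\bar n_b}{\bar n_\psi R_\psi}+\frac{\bar n_b}{\bar n_\chi R_\chi}\,.
\end{eqnarray}
Each link involves a single heavy particle. Equation~(\ref{boltz}) therefore does not require $\mu_n\ll T$, and its relative corrections are of order $\xi_e$. The factor (\ref{ratio}) is at most of order $10^{-4}$ below $70\,\textrm{MeV}$, so we may use the final lepton asymmetry in $Y_B^{\rm eq}$.

In terms of the optical depth $\tau(t)=\int_t^\infty\Gamma_B\,dt'$, the solution is
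\begin{equation}
\label{sol}
Y_B(\textrm{today})=Y_{B,i}\,e^{-\tau_i}+\int_0^{\tau_i}Y_B^{\rm eq}\,e^{-\tau}d\tau\,.
\end{equation}
Time and temperature are related by $dt=-\zeta\,d\ln T/H$, with $\zeta=1+\frac13\,d\ln g_{\ast s}/d\ln T\simeq1.1$. We start at $T_i=70\,\textrm{MeV}$ and allow any initial value with $|Y_B-Y_B^{\rm eq}|\leq2|Y_L|$. This range includes the full sphaleron yield from a primordial $B-L$ asymmetry, which is $\frac{28}{79}|Y_L|$ for $\eta=-1$ and $\frac{28}{23}|Y_L|$ for $\eta=+1$. No knowledge of the rates near the QCD crossover is needed.

We first bound the final asymmetry for large $R_\chi$. According to Table~\ref{tab}, we then have
\begin{equation}
\label{cond}
\Gamma_B\geq30H\quad\textrm{for}\quad35\,\textrm{MeV}\leq T\leq70\,\textrm{MeV}\,.
\end{equation}
This inequality is the only hadronic input to the bound. Take $Y_B^{\rm eq}>0$ without loss of generality. Write $Y_B=Y_1+Y_2$, where $Y_1$ solves Eq.~(\ref{boltz}) and starts in equilibrium, and $Y_2$ solves the homogeneous equation. By Eq.~(\ref{cond}), $|Y_2|\leq2|Y_L|\times2^{-30}$ at $35\,\textrm{MeV}$.

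Next, Eq.~(\ref{ratio}) gives $d\ln Y_B^{\rm eq}/d\ln T<25.5$ in this interval. At any point where $Y_1=7Y_B^{\rm eq}$, we would have
\begin{equation}
\frac{dY_1}{d\ln T}\geq30\times6\,Y_B^{\rm eq}>7\times25.5\,Y_B^{\rm eq}>\frac{d(7Y_B^{\rm eq})}{d\ln T}\,.
\end{equation}
There $Y_1$ would fall faster than $7Y_B^{\rm eq}$ as the universe cools, so it can never cross that curve. Thus $0<Y_1\leq7Y_B^{\rm eq}$ down to $35\,\textrm{MeV}$, where $|Y_B^{\rm eq}/Y_L|\leq4.5\times10^{-10}$. The later evolution relaxes both parts toward smaller values. We conclude that
\begin{equation}
\label{bound}
\left|\frac{Y_B(\textrm{today})}{Y_L}\right|\leq7\times4.5\times10^{-10}+2^{-29}<6\times10^{-9}\,.
\end{equation}
This lies below the limit (\ref{minratio}). The conversion is therefore able to last longer than the observed baryon density permits.

For smaller $R_\chi$ the scalar link ends the conversion, and Eq.~(\ref{sol}) can be evaluated to leading order in $1/x$. For $m_\chi=2m_N$ we have $\bar n_\chi/\bar n_b\simeq e^{-x}/\sqrt2$. The optical depth of this link alone is then
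\begin{equation}
\tau_\chi=\frac{\zeta R_\chi\,e^{-x}}{\sqrt2\,xH}\,.
\end{equation}
The freeze-out occupies an interval $\Delta x\sim1$ around $\tau_\chi=1$. Across it, both $Y_B^{\rm eq}/\tau_\chi$ and $p\equiv\zeta r_\psi/x$ are nearly constant. Equation~(\ref{boltz}) gives $d\tau/d\tau_\chi=(1+\tau_\chi/p)^{-1}$, and hence $e^{-\tau}=(1+\tau_\chi/p)^{-p}$. An integration by parts yields
\begin{equation}
\int_0^\infty\tau_\chi e^{-\tau}d\tau=\int_0^\infty\frac{d\tau_\chi}{(1+\tau_\chi/p)^{p}}=\frac{p}{p-1}\,.
\end{equation}
We arrive at
\begin{equation}
\label{final}
\frac{Y_B(\textrm{today})}{Y_L}\simeq\frac{8c}{\pi^{3/2}}\,\frac{p}{p-1}\,
\frac{x^{5/2}H}{\zeta R_\chi}\bigg|_{\tau_\chi=1}\,.
\end{equation}
The hadronic physics enters only through $p/(p-1)$. This factor is between $1.2$ and $1.5$ for $40\,\textrm{MeV}\leq T\leq50\,\textrm{MeV}$ and the whole range of $f_0$.

As an example, let $\eta=+1$ and $Y_L=10^{-3}$, which corresponds to $\xi_e\simeq0.01$ at BBN. With $x\simeq21.4$, $H\simeq1.0\times10^{-21}\,\textrm{GeV}$ and $p/(p-1)\simeq1.3$, the observed baryon asymmetry is obtained for
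\begin{equation}
\label{bench}
R_\chi\simeq5\times10^{-11}\,\textrm{GeV},\quad y\simeq7\times10^{-5},\quad T_D=44\,\textrm{MeV}.
\end{equation}
Here Eq.~(\ref{apar}) ensures $R_\chi\simeq\Gamma_\chi$. The initial term in Eq.~(\ref{sol}) is negligible because $\tau_i>20$.

The solution (\ref{sol}) depends continuously on $R_\chi$. As $R_\chi$ is raised from the value (\ref{bench}), the final ratio must take every value between $8.7\times10^{-8}$ and the bound (\ref{bound}). In particular it passes through the limit (\ref{minratio}), where
\begin{equation}
T_D=40\,\textrm{MeV}\,.
\end{equation}
The lower bound (\ref{floor}) is thus attained. Equation~(\ref{final}) places this point at $R_\chi\simeq5\times10^{-10}\,\textrm{GeV}$, for instance at $y\simeq2\times10^{-4}$ and $ga_0=10^{-8}\,\textrm{GeV}^2$.

Our definition (\ref{deftd}) is stricter than the criterion $\Gamma_B=H$ of Ref.~\cite{gu2026}. At $T_D$ the rate is still about $20H$, and in the example (\ref{bench}) it reaches $H$ only at $39\,\textrm{MeV}$. Moreover, $\delta$ need not be as small as in Table~\ref{tab}. At $44\,\textrm{MeV}$ we have $\Gamma_\Xi=0.32\,\textrm{MeV}$, and $r_\psi$ exceeds $40$ for $|\delta-V|<0.2\,\textrm{MeV}$. The example therefore needs $m_\psi$ to match $m_\Xi$ to about one part in $10^4$.

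\section{Nucleon decays and compact stars}

The background of $a$ breaks $Z_4$ to a $Z_2$ under which the baryons, $\psi$ and $\chi$ are odd. The proton is the lightest odd particle, so it is exactly stable. No new decay of a single neutron is open either. For this reason the model does not retain the explanation of the neutron lifetime puzzle offered in Refs.~\cite{gu2026,fg}.

In vacuum, $\psi$ decays through its $\Xi^0$ component. Its lifetime is $(\delta/\varepsilon)^2$ times that of the hyperon, or about $50\,\textrm{s}$ for $|\delta|=0.1\,\textrm{MeV}$. Even for this splitting, Eqs.~(\ref{rpsi}) and (\ref{selfen}) give $R_\psi\sim10^3H$ at $T=15\,\textrm{MeV}$. The number of $\psi$ per baryon is thus driven to $10^{-11}$ or less before BBN. In the laboratory, a $\Xi^0$ turns into $\psi$ with a mean probability $2\varepsilon^2/\delta^2\lesssim10^{-7}$.

Supernova cores reach temperatures close to $T_D$ for several seconds, whereas $1/H$ is below a millisecond at $T_D$. A constant $\chi$--$\chi^\ast$ mixing would therefore threaten the baryon number of a newborn neutron star. This is the reason for introducing $a$. For a dark matter density of $0.4\,\textrm{GeV}/\textrm{cm}^3$, its present amplitude is
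\begin{equation}
|a|=\frac{\sqrt{2\rho_a}}{m_a}\simeq250\,\textrm{GeV},\quad g|a|\simeq2\times10^{-22}\,\textrm{GeV}^2.
\end{equation}
For the example (\ref{bench}), Eq.~(\ref{rchi}) now gives
\begin{equation}
R_\chi\simeq\frac{(ga)^2}{m_\chi^2\Gamma_\chi}\simeq3\times10^{-10}\,\textrm{s}^{-1}.
\end{equation}
The loss per baryon is this rate times the small $\chi$ fraction, and is negligible. The new particles also do not stream out of the core. The decay length of $\chi$ is a few microns. Taking $\Gamma_\Xi$ and $|V|$ of order $30\,\textrm{MeV}$ in nuclear matter, we estimate from Eq.~(\ref{rpsi}) a mean free path of order $100\,\textrm{m}$ for $\psi$.

The masses of cold neutron stars require a dark baryon without repulsive interactions to be heavier than $1.2\,\textrm{GeV}$ \cite{mnrz}. Our $\psi$ meets this condition. It may still appear in the heaviest stars, which then need a stiff hadronic equation of state. A condensate of $\chi$ cannot form. At a baryon chemical potential equal to $m_\chi$, the Fermi sea of $\psi$ alone would have an energy density above
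\begin{equation}
m_\psi\,\frac{(m_\chi^2-m_\psi^2)^{3/2}}{3\pi^2}\simeq14\,\textrm{GeV}/\textrm{fm}^3.
\end{equation}
The existence of stars of two solar masses limits the central energy density to about $2\,\textrm{GeV}/\textrm{fm}^3$ \cite{lp}.

The remaining process is the annihilation of two $\psi$ into two neutrinos or antineutrinos by $\chi$ exchange. Its four-fermion coefficient today is
\begin{equation}
G\simeq\frac{y^2g|a|}{(m_\chi^2+m_\psi^2)^2}\simeq3\times10^{-32}\,\textrm{GeV}^{-2}.
\end{equation}
The rate is at most of order $G^2m_\psi^2n_\psi$, which corresponds to a lifetime of order $10^{33}\,\textrm{yrs}$ or more for $n_\psi\sim1\,\textrm{fm}^{-3}$. In a nucleus, each $\psi$ must arise virtually from a nucleon through a change of strangeness by two units and the mixing $\varepsilon$. The di-nucleon decays are slower by a further factor below $[\varepsilon/(m_\psi-m_N)]^4\sim10^{-37}$.

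\section{Conclusion}

We have shown that baryon and lepton numbers can remain in mutual equilibrium long after the QCD crossover. The decoupling temperature can be as low as $40\,\textrm{MeV}$, compared with several GeV in Ref.~\cite{gu2026}, and the quark portal has a cutoff of $7\,\textrm{TeV}$. No interaction can decouple later if the observed baryons are to survive and the lepton asymmetry is flavor universal. The conversion factor is given by Eq.~(\ref{ratio}) and its frozen value by Eq.~(\ref{final}). A single primordial $B-L$ asymmetry, whose origin we have left open, can then yield both $|Y_L|\sim10^{-3}$ and the observed $Y_B$. The construction needs a singlet fermion within about $0.1\,\textrm{MeV}$ of the $\Xi^0$. Two of its inputs are estimates: the range of the $\pi\Xi$ amplitude $f_0$ and the rescaled monojet bound. A lattice determination of the former and a dedicated LHC analysis of the $uss$ portal would test the scenario.

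\end{document}
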